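\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Cut-and-project nets and a linear congruence]{Codimension one cut-and-project nets and a linear congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes proved that a codimension one cut-and-project set whose window is a special interval $\cS$ can be moved onto a lattice with displacement at most $K_V|\cS|^{-1}$, where $K_V$ depends only on the physical space $V$. We give a short proof with an explicit constant. After the window is cut in two, the theorem reduces to the fact that, for coprime $p$ and $q$, any $q$ consecutive integers contain exactly one solution of $pn+j\equiv 0\pmod q$. The proof also shows that the discrepancy of $\{n\alpha\}$ on a special interval never exceeds $5$.
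\end{abstract}

\maketitle

\section{Introduction}
A subset of a Euclidean space is a {\em separated net} if it is uniformly discrete and meets every ball of some fixed radius. Two such sets are {\em bounded displacement equivalent} (BD) if some bijection between them moves points by a bounded distance. They are {\em bi-Lipschitz equivalent} (BL) if some bijection between them is Lipschitz in both directions. Burago and Kleiner \cite{BK98} and McMullen \cite{McM} found separated nets which are not BL to any lattice. The survey \cite{SS} describes what has been learned since.

We are concerned with the following nets. Let $V$ be a subspace of $\R^k$ of dimension $d=k-1$, and let $\pi:\R^k\to\R^k/\Z^k$ be the quotient map. Let the {\em section} $\cS$ be the image under $\pi$ of a bounded subset of a line transverse to $V$. For $x\in\R^k$, the associated {\em cut-and-project set} is
\[Y_{\cS,x}=\{v\in V:\pi(v+x)\in\cS\}.\]
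Haynes, Kelly, and Weiss \cite{HKW} studied the BD and BL classes of such sets under Diophantine hypotheses on $V$. For irrational planes in $\R^3$, Haynes has recently shown that interval windows always give nets which are BL to lattices \cite{H26b}, while more complicated windows need not \cite{H26a}.

In the earlier paper \cite{H}, Haynes attached to every totally irrational $V$ a family of sections called {\em special intervals}, which has arbitrarily short members. We recall his normalization of sections in Section \ref{sec.Reduction} and the definition of the family in Section \ref{sec.Returns}. Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{thm.BD}
There is a constant $K_V$, depending on $V$ alone, such that for every special interval $\cS$ for $V$ and every $x\in\R^k$, some bijection $f$ from $Y=Y_{\cS,x}$ onto a lattice in $V$ satisfies
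\begin{equation}\label{eqn.BD}
\sup_{y\in Y}|f(y)-y|\le K_V|\cS|^{-1}.
\end{equation}
\end{theorem}

A value of $K_V$ is given in \eqref{eqn.KV}. We also recover the two consequences drawn in \cite{H}, the first of them with an explicit bound.

\begin{corollary}\label{cor.Union}
If $\cS$ is a disjoint union of $s$ special intervals, then $Y_{\cS,x}$ is BD to a lattice, with displacement at most $sK_V|\cS|^{-1}$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.3]{H}}]\label{thm.BL}
Suppose that the interval $\cS$ is partitioned into countably many special intervals, and that for some $C\ge1$ no length occurs more than $C$ times. Then $Y_{\cS,x}$ is BL to a lattice.
\end{theorem}

In the last statement, the connectedness of $\cS$ is a standing assumption of \cite[Section 2]{H}, and our proof uses it.

Behind these results is a question about an irrational rotation. By work of Hecke \cite{Hecke}, Ostrowski \cite{Ost}, and Kesten \cite{Kesten}, the sequence $\{n\alpha\}$ has bounded discrepancy on an interval precisely when its length belongs to $\alpha\Z+\Z$. Kelly and Sadun \cite{KeS} gave a cohomological proof, and Krasil'shchikov and Shutov \cite{KrS} calculated the extreme values of the remainder. Inequality \eqref{eqn.BD} requires one bound valid for all special intervals. In \cite{H} this is obtained by coding the gaps between return times as an infinite word, decomposing its subwords into blocks at every continued fraction scale, and summing the errors.

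The shortest alternative that we know of is the geometric argument of Duneau and Oguey \cite{DO}, as presented by Haynes, Kelly, and Koivusalo \cite{HKK}; see also \cite{HK} for an approach through first return maps. One lifts the net to the lattice points of a strip, realizes the window as the projection of a fundamental domain of a sublattice, chooses a complementary sublattice, counts the points on each coset, and compares two projections onto $V$. The conclusion stated in \cite{HKK} is that the displacement is finite, but \eqref{eqn.BD} can be extracted by finding the sublattice for a special interval and following the constants.

Our proof takes place on the circle and needs none of these constructions. A special interval is made of two intervals with lengths of the form $|D|$, where $D=q\alpha-p$ and $p/q$ is a convergent to $\alpha$. Let $I$ be one of them. Multiplication by $q$ turns $n\alpha$ into the slowly moving point $nD$, which passes through $qI$ once every $1/|D|$ units of time and stays there for exactly $q$ steps. During these steps $n\alpha$ meets each of the $q$ preimages of $qI$ once, and one of these preimages is $I$. So $I$ is visited exactly once per period. This is Lemma \ref{lem.OneVisit}, and it replaces the whole analysis of words in \cite{H}.

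Two debts should be recorded. First, the comparison of $q$ consecutive multiples of $\alpha$ with the residues modulo $q$ is classical. It underlies the Denjoy--Koksma inequality, and it appears in \cite[Lemma 2.3]{BK02} and \cite[Section 2]{H26b}. There each block of $q$ terms contributes a bounded error, whereas here the blocks are timed so that they contribute none. Second, the integer $j$ in Lemma \ref{lem.OneVisit} indexes the lines of $\Z^2$ parallel to $(q,p)$, so the lemma is an arithmetic counterpart of the planar coset count of Duneau and Oguey. We claim no priority for that count. Our contribution is the reduction of Theorem \ref{thm.BD}, with its uniform constant, to a single congruence.

\section{Reduction to a set of integer points}\label{sec.Reduction}
We adopt the conventions of \cite[Section 2]{H}. After relabelling coordinates, $V$ is the image of the linear map
\[\phi:\R^d\to\R^k,\qquad \phi(y)=(y_1,\dots,y_d,\alpha_1y_1+\dots+\alpha_dy_d).\]
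Total irrationality means that some $\alpha_i$ is irrational, and we take this to be $\alpha=\alpha_1$. The section is placed on the last coordinate axis, so that
\[\cS=\{0\}^d\times\I\quad\text{with}\quad\I\subseteq\R/\Z,\qquad |\cS|=|\I|.\]
We call $\cS$ a special interval for $V$ if $\I$ is a special interval for $\alpha$. Sliding a tilted section along $V$ into this position moves points by an amount which depends on the tilt. As in the proof in \cite{H}, the uniform constant in \eqref{eqn.BD} refers to the normalized section.

Write $x=(x',x_k)$ with $x'\in\R^d$. Only the class of $x$ modulo $\Z^k$ matters, so we may suppose that $|x'|\le\sqrt d/2$. Put $\beta=x_k-\sum_{i\le d}\alpha_ix_i$. The point $\pi(\phi(y)+x)$ lies in $\cS$ exactly when $y+x'$ lies in
\[Y'=\{(n_1,\dots,n_d)\in\Z^d:\beta+n_1\alpha_1+\dots+n_d\alpha_d\in\I\bmod 1\}.\]
Therefore
\begin{equation}\label{eqn.Affine}
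Y_{\cS,x}=\phi(Y'-x').
\end{equation}
A {\em row} of $Y'$ is obtained by fixing $n_2,\dots,n_d$. Each row is the set of integers $n$ for which $n\alpha$ lies in a certain translate of $\I$.

We quote the following criterion for use in Theorem \ref{thm.BL} only. It is due to Burago and Kleiner when $d=2$ and to Aliste-Prieto, Coronel, and Gambaudo when $d>2$. When $d=1$ every separated net is BL to $\Z$.

\begin{theorem}[\cite{BK02,ACG}]\label{thm.BK}
Let $X\subseteq\R^d$ be a separated net and let $\lambda>0$. Suppose that
\[\sum_{t=1}^\infty\ \sup_{z\in\R^d}\left|\frac{\#\big(X\cap(z+[0,2^t)^d)\big)}{\lambda2^{td}}-1\right|<\infty.\]
Then $X$ is BL to a lattice.
\end{theorem}

\section{Counting return times}\label{sec.Returns}

\subsection{Continued fractions}
Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, let $p_i/q_i$ be its convergents in lowest terms, and put $D_i=q_i\alpha-p_i$. We use the standard facts (see \cite{RS}) that
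\begin{equation}\label{eqn.Size}
0<(-1)^iD_i\le 1/q_i\qquad(i\ge0)
\end{equation}
and
\begin{equation}\label{eqn.Rec}
q_{i+1}=a_{i+1}q_i+q_{i-1},\qquad D_{i+1}=a_{i+1}D_i+D_{i-1}\qquad(i\ge1).
\end{equation}
They give $|D_{i-1}|=a_{i+1}|D_i|+|D_{i+1}|$. Hence the numbers
\[L_m=|D_{m-1}|+|D_m|\qquad(m\ge1)\]
are decreasing, with $L_{m+2}\le L_m/2$. Also $L_1=1-(a_1-1)D_0\le1$.

The {\em Ostrowski expansion} of an integer $n\ge0$ is its unique representation $n=\sum_{i\ge0}c_{i+1}q_i$ with integer digits such that $0\le c_1<a_1$ and, for $i\ge1$,
\[0\le c_{i+1}\le a_{i+1},\qquad c_i=0\ \text{ if }\ c_{i+1}=a_{i+1}\]
(see \cite[Section II.4]{RS}). We need it only because it occurs in the definition of special intervals.

\subsection{Special intervals and their lengths}
For $m\ge1$, let $\A(m)$ consist of the integers $n\ge0$ whose Ostrowski digits $c_1,\dots,c_m$ vanish. The {\em special intervals} for $\alpha$ are the sets
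\[\J(m,\gamma)=\gamma+\overline{\{n\alpha:n\in\A(m)\}}\subseteq\R/\Z\qquad(m\ge1,\ \gamma\in\R/\Z).\]
The next lemma unwinds this definition. It is a standard property of Ostrowski expansions, and we prove it for completeness.

\begin{lemma}\label{lem.Length}
The set $\J(m,\gamma)$ is a closed interval of length $L_m$.
\end{lemma}
\begin{proof}
First, $\A(m)$ is the set of all finite sums $\sum_{i\ge m}c_{i+1}q_i$ with $0\le c_{i+1}\le a_{i+1}$. Indeed, if such a sum is not an Ostrowski expansion, take the largest $i$ with $c_i>0$ and $c_{i+1}=a_{i+1}$. Then $c_{i+2}<a_{i+2}$, and replacing $q_{i-1}+a_{i+1}q_i$ by $q_{i+1}$ gives a sum of the same form and value with a smaller total of digits. Repetition ends in an Ostrowski expansion.

Now let $I_i\subseteq\R$ be the closed interval between $-D_{i-1}$ and $-D_i$. It contains $0$ and has length $L_i$. For $i\ge1$ we have
\[I_i=\bigcup_{c=0}^{a_{i+1}}(cD_i+I_{i+1}),\]
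since successive translates overlap, and the extreme points of the union are $-D_i$ and $a_{i+1}D_i-D_{i+1}=-D_{i-1}$. Iterating, and using $L_i\to0$, we see that the finite sums $\sum_{i\ge m}c_{i+1}D_i$ with $0\le c_{i+1}\le a_{i+1}$ form a dense subset of $I_m$. Modulo $1$ these are the points $n\alpha$ with $n\in\A(m)$, so $\J(m,0)$ is the image of $I_m$.
\end{proof}

From now on we allow either endpoint of a special interval to be omitted, so that open, closed, and half-open sections are all covered.

\subsection{One return in each period}
Call an integer $n$ a {\em visit} to a set $I\subseteq\R/\Z$ if $n\alpha\in I$. The following lemma is the main step.

\begin{lemma}\label{lem.OneVisit}
Let $p$ and $q\ge1$ be coprime integers such that $D=q\alpha-p$ satisfies $|D|\le1/q$, and let $I=[\gamma,\gamma+|D|)\bmod1$ with $\gamma\in\R$. Then $\R$ can be partitioned into intervals of length $1/|D|$, each containing exactly one visit to $I$.
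\end{lemma}
\begin{proof}
An integer $n$ is a visit if and only if $0\le n\alpha-\gamma-r<|D|$ for some $r\in\Z$. Multiply by $q$ and put $j=qr-pn$. The condition becomes that, for some $j\in\Z$,
\[0\le nD-q\gamma-j<q|D|\qquad\text{and}\qquad pn+j\equiv0\pmod q.\]
For each $j$ the inequalities say that $n$ lies in a half-open interval $T_j=T_0+j/D$ of length $q$. Exactly one of the $q$ integers in $T_j$ satisfies the congruence. As $q\le1/|D|$, we can enlarge $T_0$ to a half-open interval of length $1/|D|$, and its translates by the numbers $j/D$ form the required partition.
\end{proof}

\begin{theorem}\label{thm.Returns}
Let $\alpha$ be irrational and let $\J$ be a special interval for $\alpha$. Then, for all integers $M$ and $N\ge0$,
\[\big|\#\{M\le n<M+N:n\alpha\in\J\}-N|\J|\big|\le5.\]
\end{theorem}
\begin{proof}
In the setting of Lemma \ref{lem.OneVisit}, suppose that $[M,M+N)$ contains exactly $h$ intervals of the partition. It meets at most two others, so both $N|I|$ and the number of visits to $I$ in $[M,M+N)$ lie between $h$ and $h+2$. They therefore differ by at most $2$.

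By \eqref{eqn.Size} this applies to two adjacent intervals of lengths $|D_{m-1}|$ and $|D_m|$, so the error for any interval $[\gamma,\gamma+L_m)$ is at most $4$. By Lemma \ref{lem.Length}, $\J$ is obtained from such an interval by adding at most one point and deleting at most one point. Since $\alpha$ is irrational, each point has at most one visit, and the count changes by at most $1$.
\end{proof}

\section{Proofs of Theorems \ref{thm.BD} and \ref{thm.BL}}
It remains to number the points of each row in increasing order, as is done in \cite[Section 4]{H}.

\begin{proof}[Proof of Theorem \ref{thm.BD}]
Put $L=|\cS|\le1$. For a row $R\subseteq\Z$ of $Y'$ and $n\in\Z$, let
\[\rho_R(n)=\begin{cases}\#(R\cap[0,n))&\text{if }n\ge0,\\-\#(R\cap[n,0))&\text{if }n<0.\end{cases}\]
Translates of special intervals are special, so Theorem \ref{thm.Returns} gives
\begin{equation}\label{eqn.Rank}
|\rho_R(n)-nL|\le5.
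\end{equation}
In particular $R$ is unbounded in both directions, and $\rho_R$ maps $R$ bijectively onto $\Z$. In each row $R$, replace the first coordinate $n$ by $\rho_R(n)/L$. This defines a bijection
\[g:Y'\to\Lambda=L^{-1}\Z\times\Z^{d-1}\]
which moves no point by more than $5/L$. By \eqref{eqn.Affine}, the rule $f(\phi(z-x'))=\phi(g(z))$, for $z\in Y'$, defines a bijection from $Y$ onto the lattice $\phi(\Lambda)$. Its displacement is at most $\|\phi\|(5/L+\sqrt d/2)$, where $\|\phi\|$ is the operator norm. Thus \eqref{eqn.BD} holds with
\begin{equation}\label{eqn.KV}
K_V=\Big(5+\tfrac12\sqrt d\Big)\sqrt{1+\alpha_1^2+\dots+\alpha_d^2},
\end{equation}
which depends only on $V$.
\end{proof}

For a disjoint union of $s$ special intervals, \eqref{eqn.Rank} holds with $5s$ in place of $5$, and the same construction proves Corollary \ref{cor.Union}.

\begin{proof}[Proof of Theorem \ref{thm.BL}]
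The set $Y'$ lies in $\Z^d$, and it is relatively dense because $\I$ contains a special interval. Hence it is a separated net.

Let $t\ge1$, $N=2^t$, and $\epsilon=L_{2t+1}$. Since $L_{m+2}\le L_m/2$, we have $\epsilon\le1/N$ and $\sum_{m>2t}L_m\le4\epsilon$. Remove from $\I$ the members of the partition with lengths $L_1,\dots,L_{2t}$, of which there are at most $2Ct$. The remaining set $E$ has measure at most $4C\epsilon$. As $\I$ is an interval, $E$ is a union of at most $2Ct+1$ intervals or points. It can therefore be covered by at most $2Ct+1+4C\le7Ct$ special intervals of length $\epsilon$.

Consider any $N$ consecutive integers. By Theorem \ref{thm.Returns} they include at most $N\epsilon+5\le6$ visits to each covering interval. Hence both the number of visits to $E$ and $N|E|$ lie between $0$ and $42Ct$. Each removed interval contributes an error of at most $5$, so the number of visits to $\I$ differs from $N|\I|$ by at most $52Ct$.

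The same holds for every translate of $\I$. Summing over the $N^{d-1}$ rows of a cube $B=z+[0,N)^d$ gives
\[\left|\frac{\#(Y'\cap B)}{|\I|N^d}-1\right|\le\frac{52Ct}{|\I|2^t}.\]
This is summable in $t$. By Theorem \ref{thm.BK} the net $Y'$ is BL to a lattice, and by \eqref{eqn.Affine} so is $Y_{\cS,x}$.
\end{proof}

\end{document}
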